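\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{natbib}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\bi}{\leftrightarrow}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\PD}{\mathit{PD}}
\newcommand{\cPD}{\overline{\mathit{PD}}}
\newcommand{\mlt}{{\rm mlt}_0}
\DeclareMathOperator{\trace}{trace}
\DeclareMathOperator{\Pa}{Pa}
\DeclareMathOperator{\lat}{lat}
\DeclareMathOperator{\obs}{obs}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\pen}{pen}

\title{Likelihood Thresholds and Sample Complexity of Path Diagrams\\
with Latent and Selection Variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

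\begin{document}
\maketitle

\begin{abstract}
A linear structural equation model is often fitted to only some of the
variables in its path diagram. The others are latent or were conditioned on
when the sample was selected. We determine the maximum likelihood threshold
of every such Gaussian model, allowing arbitrary feedback loops and
correlated errors. The threshold is the largest number $m$ of observed
variables in a minimal subsystem with more equations than latent variables.
With fewer than $m$ observations the likelihood is almost surely unbounded.
Computing $m$ is NP-hard, already in sparse factor analysis. We then show
that the threshold also governs accuracy. For $p$ observed variables and
sample size $n$, maximum likelihood has excess Kullback--Leibler loss
$O(\sqrt{m\log p/n})$ per variable, whatever the number of parameters. In
high dimensions this rate is minimax optimal for the worst diagram with
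threshold $m$. Once $n\ge 2m$, the likelihood ratio statistic of a model with
$d$ parameters is $O(d\log d)$, and penalized likelihood adapts to an unknown
diagram. No identifiability or eigenvalue assumptions are needed.
\end{abstract}

\section{Introduction}\label{sec:intro}

A linear structural equation model describes a random vector
$X=(X_j)_{j\in V}$ as the solution of a system
\begin{equation}\label{eq:sem}
  X_j=\sum_{i\ne j}\lambda_{ij}X_i+\epsilon_j,\qquad j\in V.
\end{equation}
We take the error vector $\epsilon$ to be centered Gaussian with positive
definite covariance matrix $\Omega$. Collect the coefficients in a matrix
$\Lambda$ with zero diagonal, and suppose that $I-\Lambda$ is invertible.
Then $X$ has covariance matrix $(I-\Lambda)^{-T}\Omega(I-\Lambda)^{-1}$.

In much of applied work only a part of $X$ is recorded. Factor analysis,
measurement error models and the general LISREL model all contain latent
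variables \citep{bollen}, and selection effects are represented by
conditioning on further variables \citep{rs}. When the observed variables
outnumber the observations, two questions arise. How many observations are
needed for the likelihood to be bounded? And how many are needed for its
maximizer to be accurate? \citet{dfkp} answered the first question for models
in which all of $X$ is observed. On the second, they reported simulations
suggesting that likelihood methods remain useful for sparse cyclic models in
high dimensions. This paper treats both questions for arbitrary path
diagrams.

\subsection*{Background}

By a \emph{path diagram} we mean a finite mixed graph $\G=(V,D,B)$ together
with a partition $V=O\cup L\cup Z$ into \emph{observed}, \emph{latent} and
\emph{selection} nodes. Here $O=\{1,\dots,p\}$ with $p\ge1$, the set $D$ holds
directed edges $i\to j$, and the set $B$ holds bidirected edges $i\bi j$.
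Self-loops are excluded. There is no other restriction, so directed cycles
may occur and edges may join nodes of any type. For $C\subseteq V$, we write
$\Pa(C)$ for the set consisting of the nodes in $C$ and their parents, and we
abbreviate $\Pa(j)=\Pa(\{j\})$. Thus $\Pa(j)$ indexes the variables that occur
in equation $j$ of~(\ref{eq:sem}).

A pair $(\Lambda,\Omega)$ as above is \emph{admissible} for $\G$ if
$\lambda_{ij}=0$ unless $i\to j\in D$, and $\omega_{ij}=0$ unless $i=j$ or
$i\bi j\in B$. The model of $\G$ is given by the set of $p\times p$ matrices
\[
  \PD(\G)=\bigl\{\operatorname{Cov}(X_O\mid X_Z):
  (\Lambda,\Omega)\text{ is admissible for }\G\bigr\}.
\]
This set is invariant under multiplication by positive scalars. We write
$\cPD(\G)$ for its closure in the cone of positive definite matrices. The
closure includes, for instance, the Heywood cases of factor analysis.

\subsection*{Maximum likelihood threshold}

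Let $\mathbf X\in\R^{n\times p}$ have independent $\mathcal N(0,\Sigma^*)$
rows. The positive definite matrix $\Sigma^*$ need not belong to the model.
Put $S=\mathbf X^T\mathbf X/n$. Up to an additive constant, the log-likelihood
is $n/2$ times
\[
  \ell(\Sigma\,|\,S)=\log\det K-\trace(KS),\qquad K=\Sigma^{-1}.
\]
Let $\hat\ell(\G\,|\,S)$ be its supremum over $\PD(\G)$. The \emph{maximum
likelihood threshold} $\mlt(\G)$ is the smallest $N\ge1$ such that
$\hat\ell(\G\,|\,S)<\infty$ almost surely (a.s.) for every $n\ge N$. An
unknown mean vector costs exactly one more observation, so we work with
centered data throughout.

Thresholds have been studied extensively for undirected graphical models
\citep{buhl,uhler,gs}; see \citet{bernstein} for a recent survey. For path
diagrams the following is known.

\begin{theorem}[\citealp{dfkp}]\label{thm:dfkp}
If $V=O$, then $\mlt(\G)=\max_T|\Pa(T)|$, where $T$ ranges over the connected
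components of the bidirected graph $(V,\emptyset,B)$.
\end{theorem}

For latent variables, the results we know of concern particular models.
\citet{robertson} treat unrestricted factor analysis. Latent tree models are
totally positive up to sign changes \citep{luz}, and under total positivity
two observations suffice \citep{slawski}. One cannot reduce the general
problem to Theorem~\ref{thm:dfkp} by trading latent nodes for bidirected
edges. Doing so turns the one-factor model, whose threshold is two, into the
saturated model, whose threshold is $p$.

\subsection*{Main results}

Our formula makes the opposite trade. Let $\tilde\G$ be the \emph{bidirected
subdivision} of $\G$ \citep{std}, in which each edge $i\bi j$ is replaced by a
new latent node whose only edges point to $i$ and $j$. This digraph has node
set $\tilde V=V\cup B$ and latent nodes $\tilde L=L\cup B$. For
$C\subseteq\tilde V$, and with parents taken in $\tilde\G$, define
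\[
  \lat(C)=\Pa(C)\cap\tilde L,\qquad \obs(C)=\Pa(C)\cap O.
\]
Call $C$ \emph{overdetermined} if $|\lat(C)|<|C|$. The equations indexed by
$C$ then outnumber the latent variables in them, so these variables can be
eliminated. A \emph{circuit} is an inclusion-minimal overdetermined set.
Circuits exist because $\tilde V$ is overdetermined, and minimality gives
$|\lat(C)|=|C|-1$ for each circuit $C$. Let
\[
  m(\G)=\max\{|\obs(C)|: C\text{ is a circuit}\}.
\]

\begin{theorem}\label{thm:main}
Every path diagram $\G$ satisfies
\[
  \mlt(\G)=m(\G).
\]
If $n<m(\G)$, then $\hat\ell(\G\,|\,S)=\infty$ a.s. If $n\ge m(\G)$, then the
supremum is a.s.\ attained in $\cPD(\G)$.
\end{theorem}

Our circuits are those of a transversal matroid. In fault diagnosis they are
called minimal structurally overdetermined sets \citep{krysander}. Matchings
between variables and equations were also used by \citet{dai} to study
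equivalence of non-Gaussian models.

\begin{example}\label{ex:intro}
The bifactor model has threshold four, no matter how many group factors it
has. A model with $k\ge2$ correlated factors and no cross-loadings has
threshold $k$. A binary tree on $p\ge3$ nodes, directed towards its root, has
threshold three, but the threshold becomes $(p+3)/2$ when each node is
measured with error. These values are derived in Section~\ref{sec:examples},
where we also show that $m(\G)$ is NP-hard to compute.
\end{example}

We turn to accuracy. Write $\KL(\Sigma^*,\Sigma)=
\frac12\{\trace(K\Sigma^*)-p-\log\det(K\Sigma^*)\}$ for the Kullback--Leibler
divergence. The next theorem shows that the threshold alone controls the loss
per variable.

\begin{theorem}\label{thm:kl}
Let $1\le m\le p$ and $0<\delta<1$.
\begin{enumerate}
\item[(a)] Let $\mathcal M$ be the closure, in the positive definite cone, of
the union of any nonempty family of models $\PD(\G)$ with $\mlt(\G)\le m$.
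Suppose that
\[
  \zeta:=\sqrt{\frac{m\log(ep/m)+\log(2/\delta)}{n}}\le\frac1{10}.
\]
With probability at least $1-\delta$, the likelihood has a maximizer in
$\mathcal M$, and every maximizer $\hat\Sigma$ satisfies
\[
  \KL(\Sigma^*,\hat\Sigma)\le\inf_{\Sigma\in\mathcal M}\KL(\Sigma^*,\Sigma)
  +7p\,\zeta.
\]
\item[(b)] There are absolute constants $c,p_0>0$ with the following property.
If $p\ge p_0$, $m\ge2$ and $m\log p\le n\le p^{1/4}$, then there is a diagram
$\G$ with $\mlt(\G)=m$ such that every positive definite estimator
$\hat\Sigma$ satisfies
\[
  \sup_{\Sigma^*\in\PD(\G)}\Pr\Bigl(\KL(\Sigma^*,\hat\Sigma)\ge
  c\,p\sqrt{m\log p/n}\Bigr)\ge\frac12.
\]
\end{enumerate}
\end{theorem}

The closest earlier result is due to \citet{soloff}. They obtain the minimax
rate $\sqrt{\log p/n}$ for a symmetrized loss under total positivity, assuming
that correlations are bounded away from one. Their setting is analogous to
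the case $m=2$.

A faster rate holds in terms of the number of parameters,
$d(\G)=|V|+|D|+|B|$. To state it, let $\mu_1,\dots,\mu_p$ be the eigenvalues
of $\Sigma^{-1}\Sigma^*$, and let
\[
  \rho(\Sigma^*,\Sigma)=\frac12\sum_{i=1}^p\log\frac{1+\mu_i}{2\sqrt{\mu_i}}
\]
be the Bhattacharyya divergence, that is, minus the logarithm of the Hellinger
affinity. If $\rho/p$ is small, then all but a small fraction of the $\mu_i$
are close to one.

\begin{theorem}\label{thm:lr}
Let $0<\delta<1$, and put $\pen(\G)=600\,d(\G)\log(6d(\G)/\delta)$. With
probability at least $1-\delta$, the inequality
\begin{equation}\label{eq:lr}
  n\{\ell(\Sigma\,|\,S)-\ell(\Sigma^*\,|\,S)\}+2n\,\rho(\Sigma^*,\Sigma)
  \le\pen(\G)
\end{equation}
holds simultaneously for all diagrams $\G$ with observed nodes $O$ and
$\mlt(\G)\le n/2$, and for all $\Sigma\in\cPD(\G)$.
\end{theorem}

Suppose that $\Sigma^*\in\cPD(\G)$. The likelihood ratio statistic for
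$\Sigma^*$ is a.s.\ infinite below the threshold. From twice the threshold on,
Theorem~\ref{thm:lr} bounds it by $\pen(\G)$ and gives
$\rho(\Sigma^*,\hat\Sigma)\le\pen(\G)/(2n)$ for the maximum likelihood
estimator. These bounds are uniform over the model, including its
singularities. Corollary~\ref{cor:selection} extends the rate to penalized
likelihood with an unknown diagram. \citet{vdgb} proved results of this kind
for fully observed acyclic digraphs under eigenvalue conditions. For cyclic
models with latent confounders, \citet{khorasani} prove consistency of
penalized likelihood when $p$ is fixed and $n\to\infty$.

\subsection*{Outline}

Section~\ref{sec:upper} decomposes the precision matrices of a diagram along
its circuits, which gives the upper bound in Theorem~\ref{thm:main}. The
matching lower bound is in Section~\ref{sec:lower}. We evaluate the formula in
Section~\ref{sec:examples}. Theorems~\ref{thm:kl} and~\ref{thm:lr} are proved
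in Sections~\ref{sec:kl} and~\ref{sec:lr}, and both rely on the decomposition.

\section{Upper bound from a decomposition of the precision matrix}
\label{sec:upper}

The following structure theorem is the basis of all our upper bounds. We write
$\supp(v)$ for the set of nonzero coordinates of a vector $v$.

\begin{theorem}\label{thm:decomp}
If $\Sigma\in\PD(\G)$, then $\Sigma^{-1}$ is a finite sum of matrices $qq^T$,
where each vector $q$ satisfies $\supp(q)\subseteq\obs(C)$ for some circuit
$C$.
\end{theorem}

It would not suffice to prove this for digraphs, because $\PD(\tilde\G)$ can be
strictly smaller than $\PD(\G)$ even after taking closures \citep{drtonyu}.
The proof uses three lemmas. For a matrix $M$ with rows indexed by $V$, let
$M_A$ be the submatrix formed by the rows in $A$.

\begin{lemma}\label{lem:precision}
Let $M\in\R^{V\times V}$ be invertible, let $\Omega$ be positive definite, and
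let $X$ be Gaussian with covariance matrix $M^{-T}\Omega M^{-1}$. If the
columns of $U$ are a basis of $W=\ker M_L$, then
\[
  \operatorname{Cov}(X_O\mid X_Z)^{-1}=M_O\,\Pi\,M_O^T,\qquad
  \Pi=U(U^T\Omega U)^{-1}U^T.
\]
\end{lemma}
\begin{proof}
The matrix $\Pi$ does not depend on the basis. Choose the columns of $M^{-1}$
indexed by $O\cup Z$. Then $U^T\Omega U$ is the covariance matrix of
$X_{O\cup Z}$, and $M_OU=(I\ \ 0)$. Hence $M_O\Pi M_O^T$ is the $O\times O$
block of the precision matrix of $X_{O\cup Z}$, which is the precision matrix
of $X_O$ given $X_Z$.
\end{proof}

A nonzero vector $v$ in a subspace $\mathcal U\subseteq\R^k$ is
\emph{elementary} if every vector in $\mathcal U$ with support contained in
$\supp(v)$ is a multiple of $v$. The next two facts are classical; see
\citet{maurer} for (a) and \citet{rockafellar} for (b). We include the short
proofs.

\begin{lemma}\label{lem:elementary}
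Let $\mathcal U$ be a nonzero subspace of $\R^k$.
\begin{enumerate}
\item[(a)] The orthogonal projection $P$ onto $\mathcal U$ is a finite sum of
matrices $vv^T$ with $v$ elementary.
\item[(b)] Every nonnegative vector in $\mathcal U$ is a sum of at most $k$
nonnegative elementary vectors.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) We use induction on $r=\dim\mathcal U$, the case $r=1$ being clear. If
$P_{ii}>0$, then $P_i=P-Pe_ie_i^TP/P_{ii}$ is the projection onto the
$(r-1)$-dimensional space $\{v\in\mathcal U:v_i=0\}$. The elementary vectors
of this space are elementary in $\mathcal U$. If $P_{ii}=0$, then $Pe_i=0$.
The induction step now follows from
\[
  \sum_{i:P_{ii}>0}P_{ii}P_i=rP-P^2=(r-1)P.
\]

(b) The nonnegative vectors in $\mathcal U$ form a pointed polyhedral cone. By
Carath\'eodory's theorem, each of them is a sum of at most $k$ vectors that
span extreme rays. Let $v$ span an extreme ray, and let $v'\in\mathcal U$ have
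support in $\supp(v)$. Then $v\pm tv'$ lies in the cone for small $t$, so $v'$
is a multiple of $v$.
\end{proof}

Now fix an admissible pair $(\Lambda,\Omega)$, and put $M=I-\Lambda$ and
$W=\ker M_L$. Let $V_0$ be the union of the supports of the vectors in $W$.
Let $T_1,\dots,T_k$ be the connected components of the bidirected graph
\emph{induced on $V_0$}. For $w\in W$, write $w^{(a)}$ for the vector that
agrees with $w$ on $T_a$ and is zero elsewhere. We call a nonzero $w\in W$
\emph{indecomposable} if every vector of the form $\sum_ac_aw^{(a)}$ that lies
in $W$ is a multiple of $w$.

\begin{lemma}\label{lem:indec}
The support of an indecomposable vector $w$ is contained in a circuit.
\end{lemma}
\begin{proof}
Suppose first that $T=\supp(w)$ is a union of components $T_a$. Define a
matrix with rows indexed by $\tilde L=L\cup B$ and columns indexed by
$\tilde V=V\cup B$ as
\[
  R=\begin{pmatrix}M_L&0\\ R'&I\end{pmatrix},
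\]
where the row of $R'$ for the edge $i\bi j$ is $w_je_i^T-w_ie_j^T$. Since $M$
is invertible, $R$ has full row rank. Moreover, column $j$ of $R$ is supported
in $\lat(\{j\})$. Extended by zeros, $w$ lies in $\ker R$. Conversely, let
$x\in\ker R$ be supported in $T$. Then $x\in W$, and the rows of $R'$ force
$x_i/w_i$ to be constant on each component $T_a\subseteq T$. As $w$ is
indecomposable, $x$ is a multiple of $w$. Thus $T$ indexes a minimal linearly
dependent set of columns of $R$.

Pick $i\in T$, and extend $T\setminus\{i\}$ to a set $J$ that indexes a basis
of the column space of $R$. Then $i\notin J$ and $|J|=|\tilde L|$. Hence
$J\cup\{i\}$ is overdetermined and contains a circuit $C$. The columns indexed
by $C$ are supported in fewer than $|C|$ rows, so they are linearly dependent.
Up to scale, $w$ is the only dependence among the columns in $J\cup\{i\}$.
Therefore $T\subseteq C$.

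We reduce the general case to the one just treated. Choose $z\in W$ with
support $V_0$, and choose $b$ with $w^{(b)}\ne0$. For small $t>0$, the vector
$w+tz$ has support $V_0$. The subspace
\[
  \mathcal U_t=\Bigl\{c\in\R^k:\sum_a c_a(w+tz)^{(a)}\in W\Bigr\}
\]
contains $(1,\dots,1)$. By Lemma~\ref{lem:elementary}(b), it has an elementary
vector $c(t)\in[0,1]^k$ with $c_b(t)\ge1/k$. Put
$v(t)=\sum_ac_a(t)(w+tz)^{(a)}$. This vector is indecomposable because $c(t)$
is elementary, and its support is a union of components. So $\supp(v(t))$ is
contained in a circuit.

Along some sequence $t\to0$, the vectors $c(t)$ converge to a limit $c$, and
$v(t)$ converges to $\sum_ac_aw^{(a)}\in W$. Since $c_b\ge1/k$ and $w$ is
indecomposable, this limit is a nonzero multiple of $w$. Thus
$\supp(w)\subseteq\supp(v(t))$ for some $t$ in the sequence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:decomp}]
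No bidirected edge joins two distinct components $T_a$. The coordinate spaces
$\R^{T_a}$ are therefore orthogonal for the inner product given by $\Omega$.
Choose an $\Omega$-orthonormal basis of each of them, and let $F$ have all
these basis vectors as columns. Then $F^T\Omega F=I$, and $W=F\,\mathcal U$ for
a subspace $\mathcal U$. The matrix $\Pi$ of Lemma~\ref{lem:precision} equals
$FPF^T$, where $P$ is the orthogonal projection onto $\mathcal U$. By
Lemma~\ref{lem:elementary}(a), $\Pi$ is a sum of matrices $ww^T$, where $w=Fv$
and $v$ is elementary in $\mathcal U$.

Each such $w$ is indecomposable. Indeed, every column of $F$ is supported in
one component, so $\sum_ac_aw^{(a)}=Fv'$ for a vector $v'$ with
$\supp(v')\subseteq\supp(v)$. If $Fv'\in W$, then $v'\in\mathcal U$, and $v'$
is a multiple of $v$.

By Lemma~\ref{lem:indec}, $\supp(w)$ lies in a circuit $C$. Then $q=M_Ow$ is
supported in $\obs(C)$, and Lemma~\ref{lem:precision} completes the proof.
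\end{proof}

\begin{corollary}\label{cor:upper}
Let $m\le p$, and let $\mathcal M$ be the closure, in the positive definite
cone, of a nonempty union of models $\PD(\G)$ with $m(\G)\le m$.
\begin{enumerate}
\item[(a)] Let $S_1,S_2$ be symmetric matrices with
$(S_1)_{A,A}\preceq(S_2)_{A,A}$ for all $A\subseteq O$ of size $m$. Then
$\trace(\Sigma^{-1}S_1)\le\trace(\Sigma^{-1}S_2)$ for all
$\Sigma\in\mathcal M$.
\item[(b)] If $n\ge m$, then $\ell(\cdot\,|\,S)$ a.s.\ attains a maximum on
$\mathcal M$.
\end{enumerate}
In particular, $\mlt(\G)\le m(\G)$.
\end{corollary}
\begin{proof}
Part (a) follows from Theorem~\ref{thm:decomp} and continuity. If $n\ge m$,
then a.s.\ there is a $\tau>0$ with $S_{A,A}\succeq\tau I$ whenever $|A|=m$. By
(a), $\ell(\Sigma\,|\,S)\le\log\det K-\tau\trace K$ on $\mathcal M$. The
superlevel sets of the right-hand side are compact subsets of the positive
definite cone, which gives (b).
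\end{proof}

\section{Lower bound from a single circuit}\label{sec:lower}

To make the likelihood diverge, we let the error variances in one circuit tend
to zero. Eliminating the latent variables then leaves one exact linear
relation among the observed variables, and we arrange for the data to satisfy
it. As in \citet{dfkp}, the precision matrix diverges in a direction of rank
one.

\begin{theorem}\label{thm:lower}
If $C$ is a circuit and $n<|\obs(C)|$, then $\hat\ell(\G\,|\,S)=\infty$ a.s.
\end{theorem}
\begin{proof}
Absorbing the new latent variables of $\tilde\G$ into the errors of their
children shows that $\PD(\tilde\G)\subseteq\PD(\G)$. We may thus assume that
$\G=\tilde\G$ is a digraph. Let $M$ be an invertible matrix with nonzero
diagonal such that $M_{ij}=0$ for $i\notin\Pa(j)$. Let $\Omega$ be a positive
diagonal matrix. Rescaling the columns of $M$, and $\Omega$ accordingly, gives
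an admissible pair with the same matrix $M^{-T}\Omega M^{-1}$. Hence
Lemma~\ref{lem:precision} yields a precision matrix of the model for every
such $M$ and $\Omega$.

Put $N=\lat(C)$ and $A=\obs(C)$, so $|N|=|C|-1$. No proper subset of $C$ is
overdetermined. By Hall's theorem, for each $j\in C$ there is a bijection from
$C\setminus\{j\}$ to $N$ that sends each node $j'$ into $\Pa(j')$. Consequently,
the minors
\[
  \det M_{N,C\setminus\{j\}}\quad(j\in C),\qquad
  \det M_{N\cup\{i\},C}\quad(i\in A)
\]
are nonzero polynomials in the free entries of $M$. For the second kind, match
$i$ with a node $j\in C$ that has $i\in\Pa(j)$. Empty determinants equal one.
Choose $M$ as above with all these minors nonzero. Then the vectors of
$W=\ker M_L$ that are supported in $C$ form a line, spanned by a unit vector
$w$, and $q=M_Ow$ has support exactly $A$.

Almost surely, all $n\times n$ minors of $\mathbf X$ are nonzero. Every subset
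of $A$ of size $n+1$ is then the support of a vector in $\ker\mathbf X$. A
generic linear combination of these is a vector $x\in\ker\mathbf X$ with
support $A$. Multiply row $i$ of $M$ by $x_i/q_i$ for each $i\in A$. This
preserves the required properties of $M$ and leaves $W$ unchanged, and now
$q=x$. In particular, $Sq=0$.

Let $Q$ be diagonal with entries zero on $C$ and one elsewhere, and put
$\Omega_t=Q+I/t$. On $W$, the quadratic form $Q$ vanishes only on multiples of
$w$. Choose an orthonormal basis $w_1=w,w_2,\dots,w_r$ of $W$ that diagonalizes
this form, with diagonal entries $a_1=0$ and $a_2,\dots,a_r>0$. With
$q_i=M_Ow_i$, the precision matrix belonging to $M$ and $\Omega_t$ is
\[
  K_t=t\,qq^T+\sum_{i=2}^r\frac{q_iq_i^T}{a_i+1/t}.
\]
As $t\to\infty$, $\trace(K_tS)$ stays bounded. For $t\ge1$ we have
$K_t\succeq K_1+(t-1)qq^T$ with $K_1$ positive definite. So $\det K_t\to\infty$,
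and the likelihood is unbounded.
\end{proof}

Corollary~\ref{cor:upper} and Theorem~\ref{thm:lower} together prove
Theorem~\ref{thm:main}.

\begin{remark}
The \emph{factor width} of a positive semidefinite matrix is the smallest $m$
for which the matrix is a sum of terms $qq^T$ with $|\supp(q)|\le m$
\citep{boman}. The proof of Corollary~\ref{cor:upper} uses only a bound on
factor width. It follows that $\mlt(\G)$ is exactly the largest factor width of
a precision matrix in the model of $\G$.
\end{remark}

\section{Factor models and other examples}\label{sec:examples}

Circuits are conveniently described by trees. A \emph{labeled tree} on
$C\subseteq\tilde V$ is a tree with node set $C$ whose edges carry distinct
labels from $\tilde L$, such that the label of an edge $\{i,j\}$ lies in
$\Pa(i)\cap\Pa(j)$.

\begin{lemma}\label{lem:tree}
Every circuit carries a labeled tree. Conversely, suppose that $C$ carries a
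labeled tree such that, for each $j\in C$, the set $\lat(\{j\})$ consists of
the labels of the edges at $j$. Then $C$ is a circuit.
\end{lemma}
\begin{proof}
Let $C$ be a circuit, and put $C_h=\{j\in C:h\in\Pa(j)\}$ for $h\in\lat(C)$. If
$J\subseteq\lat(C)$ is nonempty, then $C\setminus\bigcup_{h\in J}C_h$ is a
proper subset of $C$ that involves at most $|C|-1-|J|$ latent nodes. It is not
overdetermined, so $|\bigcup_{h\in J}C_h|\ge|J|+1$. By a theorem of
\citet{lovasz}, in any finite set system with this property one can choose a
pair from each set so that the pairs are the distinct edges of a forest. Here
the forest has $|C|-1$ edges and is thus a tree on $C$.

For the converse, note that $|\lat(C)|=|C|-1$, and that a proper subset of the
nodes of a tree meets at least as many edges as it has elements.
\end{proof}

In the lower bounds below we also use that deleting edges cannot increase the
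threshold.

\begin{example}
Let $L=\emptyset$. All labels are bidirected edges, so for each circuit $C$
the set $C\cap V$ lies in one bidirected component. Conversely, a component
$T$ becomes a circuit when its bidirected edges are reduced to a spanning
tree. Hence $\mlt(\G)=\max_T|\Pa(T)\cap O|$, which recovers
Theorem~\ref{thm:dfkp}.
\end{example}

A \emph{factor diagram} has $Z=\emptyset$, $B=\emptyset$ and
$D\subseteq L\times O$. It describes factor analysis with uncorrelated factors
and a prescribed pattern of zero loadings.

\begin{theorem}\label{thm:factor}
The threshold of a factor diagram is the largest size of a subset of $O$ that
carries a labeled tree. Deciding whether $\mlt(\G)\ge k$, given a path diagram
$\G$ and an integer $k$, is NP-complete. This holds even for factor diagrams
in which every variable loads on at most two factors.
\end{theorem}
\begin{proof}
Let $C$ be a circuit of a factor diagram with $\obs(C)=C\cap O$ nonempty. A
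factor $h$ has $\Pa(h)=\{h\}$, so the factors in $C$ are leaves of any labeled
tree on $C$. Removing them leaves a labeled tree on $\obs(C)$. Conversely,
given a labeled tree on a subset of $O$, keep only the edges of $\G$ that lead
from a label to the two ends of its tree edge. By Lemma~\ref{lem:tree}, the
subset becomes a circuit. This proves the first claim.

The decision problem is in NP, because bipartite matching verifies in
polynomial time that a set is a circuit. For hardness, let $\mathcal H$ be an
undirected graph. Take one factor for each node of $\mathcal H$, and give it
three children that have no other parent. For each edge of $\mathcal H$, add
one common child of the two factors it joins. Every observed node has at most
two parents, so a labeled tree on a subset of $O$ is a path. Consecutive labels
along it have a common child and thus trace out a path in $\mathcal H$.
Conversely, every path in $\mathcal H$ arises in this way. The threshold is
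therefore one plus the largest number of nodes on a path in $\mathcal H$, and it
decides whether $\mathcal H$ has a Hamiltonian path.
\end{proof}

\begin{example}
With $k$ factors and no zero loadings, Theorem~\ref{thm:factor} gives the
threshold $\min\{p,k+1\}$, in agreement with \citet{robertson}. In the bifactor
model, each variable loads on a general factor and on one group factor. A
labeled tree on observed nodes is then a path in which one of any two
consecutive labels is the general factor, so it has at most three edges. Three
edges are possible as soon as two groups have at least two variables each.
The threshold is then four.
\end{example}

\begin{example}
Take a factor diagram with $k\ge2$ factors in which each variable loads on
exactly one factor and each factor has a child. Add a connected bidirected
graph on the factors. Two children of one factor form a circuit, so any other
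circuit contains at most one child of each factor. Hence the threshold is at
most $k$. Now reduce the bidirected graph to a spanning tree. The factors
together with one child of each form a circuit by Lemma~\ref{lem:tree}. The
threshold thus equals $k$.
\end{example}

\begin{example}
Consider a full binary tree with $k\ge2$ leaves and $p=2k-1$ nodes, directed
towards its root. If all nodes are observed, the threshold is three. Now make
all nodes latent and give each one an observed child. By Lemma~\ref{lem:tree},
the $k-1$ inner nodes together with the observed children of the $k$ leaves and
of the root form a circuit. On the other hand, in any labeled tree only the
$k-1$ inner nodes can have degree above one, and their degree is at most
three. Such a tree has at most $k+1$ leaves, and so at most $k+1$ observed
nodes. The threshold is therefore $k+1=(p+3)/2$.
\end{example}

\section{Accuracy of maximum likelihood}\label{sec:kl}

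\begin{proof}[Proof of Theorem~\ref{thm:kl}(a)]
A maximizer exists a.s.\ by Corollary~\ref{cor:upper}(b). With probability at
least $1-2e^{-t^2/2}$, all singular values of an $n\times m$ standard Gaussian
matrix lie within $\sqrt m+t$ of $\sqrt n$ \citep[Theorem~II.13]{ds}. Take
$t=\sqrt{2n}\,\zeta$, and put $\eta=5\zeta/2\le1/4$. A union bound over the at
most $(ep/m)^m$ sets $A$ of size $m$ shows that, with probability at least
$1-\delta$,
\[
  (1-\eta)^2\Sigma^*_{A,A}\preceq S_{A,A}\preceq(1+\eta)^2\Sigma^*_{A,A}
  \quad\text{whenever }|A|=m.
\]
By Corollary~\ref{cor:upper}(a), every $\Sigma\in\mathcal M$ then satisfies
\[
  (1-\eta)^2\trace(K\Sigma^*)\le\trace(KS)\le(1+\eta)^2\trace(K\Sigma^*).
\]

The set $\mathcal M$ is invariant under scaling, so
$\trace(\hat\Sigma^{-1}S)=p$. For the same reason, the infimum in the theorem
may be restricted to matrices $\Sigma$ with $\trace(K\Sigma^*)=p$. For these,
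\begin{align*}
  2\KL(\Sigma^*,\hat\Sigma)-2\KL(\Sigma^*,\Sigma)
  &=\ell(\Sigma\,|\,\Sigma^*)-\ell(\hat\Sigma\,|\,\Sigma^*)\\
  &\le\trace\{K(S-\Sigma^*)\}+\trace\{\hat\Sigma^{-1}(\Sigma^*-S)\}\\
  &\le p\{(1+\eta)^2-1\}+p\{(1-\eta)^{-2}-1\},
\end{align*}
where the first inequality uses $\ell(\Sigma\,|\,S)\le\ell(\hat\Sigma\,|\,S)$.
For $\eta\le1/4$, the last expression is at most $5.6\,p\eta=14p\zeta$.
\end{proof}

For the lower bound, and for the next section, we record three facts about
$\rho$. Let $\Sigma,\Sigma'$ be positive definite with inverses $K,K'$.
Simultaneous diagonalization gives
\begin{equation}\label{eq:rho-det}
  2\rho(\Sigma,\Sigma')
  =\log\det\tfrac{\Sigma+\Sigma'}{2}-\tfrac12\log\det(\Sigma\Sigma')
  =\log\det\tfrac{K+K'}{2}-\tfrac12\log\det(KK').
\end{equation}
Since $4\mu/(1+\mu)^2=1-(\mu-1)^2/(\mu+1)^2$ and $-\log(1-x)\ge x$, we also have
\begin{equation}\label{eq:rho-lower}
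  \rho(\Sigma,\Sigma')\ge\frac14\sum_{i=1}^p\Bigl(\frac{\mu_i-1}{\mu_i+1}\Bigr)^2
  =\frac14\trace\Bigl[\{(K+K')^{-1}(K-K')\}^2\Bigr],
\end{equation}
where the $\mu_i$ are the eigenvalues of $K'\Sigma$. Finally, every positive
definite $\Gamma$ satisfies
\begin{equation}\label{eq:rho-kl}
  \KL(\Sigma,\Gamma)+\KL(\Sigma',\Gamma)\ge2\rho(\Sigma,\Sigma'),
\end{equation}
because the left-hand side is minimized at $\Gamma=(\Sigma+\Sigma')/2$, where
equality holds.

\begin{proof}[Proof of Theorem~\ref{thm:kl}(b)]
For each $A\subseteq O$ of size $m$, let $\G$ have one selection node with
parent set $A$. There are no latent nodes and no other edges. The circuits are
the singletons, so $\mlt(\G)=m$. The precision matrices of the model are the
sums of a positive diagonal matrix and one term $b_Ab_A^T$ for each $A$, with
$\supp(b_A)\subseteq A$. We construct many well separated matrices of this form
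and apply Fano's inequality. Throughout, $p$ is sufficiently large.

\emph{A random precision matrix.} Put
\[
  k=\bigl\lceil25\sqrt{mn/\log p}\,\bigr\rceil,\qquad \gamma=m/k,\qquad
  r=\lceil p^{1/8}\rceil.
\]
Then $\frac1{50}\sqrt{m\log p/n}\le\gamma\le1$. Choose a prime $q$ such that
$p'=mqr$ lies in $[p/2,p]$. Since $q\ge p^{5/8}/4$ and $k\le50p^{1/4}$, we have
$q\ge m$ and $q\ge kr$. Call the elements of $\{1,\dots,m\}\times\mathbb F_q$
\emph{points}, and call the sets
\[
  \{(a,\alpha a+\beta):a=1,\dots,m\},\qquad
  \alpha\in\{1,\dots,kr\},\quad\beta\in\mathbb F_q,
\]
\emph{lines}. Each point lies on $kr$ lines, and two distinct lines share at
most one point. There are $kp'$ incidences between points and lines.

Index $p'$ of the observed nodes by the pairs $(x,y)$, where $x$ is a point and
$y\in\{1,\dots,r\}$. Independently for each incidence of a line $j$ and a point
$x$, draw a uniform \emph{color} $y\in\{1,\dots,r\}$ and a uniform sign. Let
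$b_j\in\R^p$ have this sign in coordinate $(x,y)$, for each $x$ on $j$, and zeros
elsewhere. The vectors $b_j$ have distinct supports of size $m$. Moreover,
$\sum_j\E\, b_jb_j^T=kI'$, where $I'$ is the projection onto the $p'$ chosen
coordinates. Put
\[
  Y_j=b_jb_j^T-\E\, b_jb_j^T,\qquad \Delta=\frac1k\sum_jY_j,\qquad
  K=I+\frac12\Delta.
\]
Then $K\succeq I/2$ and $\Sigma=K^{-1}\in\PD(\G)$.

The $Y_j$ are independent and centered, have operator norm at most $m$, and
satisfy $\sum_j\E Y_j^2\preceq mkI'$. Thus $\E\trace\Delta^2\le\gamma p'$. Using
$\trace(Y_iY_jY_iY_j)\le\trace(Y_i^2Y_j^2)$, we also get
\[
  \E\trace\Delta^4\le\frac1{k^4}\Bigl[\sum_j\E\trace Y_j^4
  +3\trace\Bigl\{\Bigl(\sum_j\E Y_j^2\Bigr)^2\Bigr\}\Bigr]
  \le(\gamma^3+3\gamma^2)p'\le4\gamma p'.
\]
Call an outcome \emph{good} if $\trace\Delta^2+\trace\Delta^4\le10\gamma p'$. By
Markov's inequality, an outcome is good with probability at least $1/2$.

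\emph{Separation.} A random outcome shares at least half of its colors with a
given outcome with probability at most $2^{kp'}r^{-kp'/2}$. Take a maximal
family of good outcomes in which any two differ in more than half of their
colors. Its size $N$ is at least $\frac12(r/4)^{kp'/2}$, so
$\log N\ge kp\log p/40$.

Consider two members $\Delta,\Delta'$ of this family, and put
$E=\Delta-\Delta'$. Suppose that the colors differ at the incidence $(j,x)$, and
let $y$ be its color in the first outcome. In row $(x,y)$, line $j$ contributes
$m-1$ off-diagonal entries $\pm1/k$ to $\Delta$. These entries are zero in
$\Delta'$, because no other line passes through two points of $j$. Different
incidences account for different entries. Therefore
\[
  \trace E^2\ge\frac{kp'}{2}\cdot\frac{m-1}{k^2}\ge\frac{\gamma p'}4.
\]
Let $J=K+K'=2I+(\Delta+\Delta')/2$. Both outcomes are good, so H\"older's
inequality for Schatten norms bounds the Frobenius norm of $JE$ by
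$\|JE\|_F\le6\sqrt{10\gamma p'}$. The Cauchy--Schwarz inequality, applied to
$J^{-1/2}EJ^{-1/2}$ and $J^{1/2}EJ^{1/2}$, gives
\[
  (\trace E^2)^2\le\trace\{(J^{-1}E)^2\}\trace\{(JE)^2\}
  \le\trace\{(J^{-1}E)^2\}\,\|JE\|_F^2.
\]
By~(\ref{eq:rho-lower}), $\rho(\Sigma,\Sigma')\ge\frac1{16}
\trace\{(J^{-1}E)^2\}\ge c'\gamma p$ for an absolute constant $c'>0$.

\emph{Conclusion.} For $\lambda\ge1/2$ we have
$1/\lambda-1+\log\lambda\le2(\lambda-1)^2$. Each member of the family thus
satisfies
\[
  n\KL(\Sigma,I)\le\frac n4\trace\Delta^2\le\frac{3nmp}{k}
  \le\frac{3kp\log p}{625}\le\frac15\log N.
\]
By Fano's inequality, any rule for identifying a uniformly chosen member from
$n$ observations errs with probability at least $4/5-\log2/\log N\ge1/2$.
By~(\ref{eq:rho-kl}), the rule that minimizes $\KL(\Sigma,\hat\Sigma)$ over the
family is correct whenever $\KL(\Sigma^*,\hat\Sigma)<c'\gamma p$. The claim
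follows with $c=c'/50$.
\end{proof}

\section{Likelihood ratios and model selection}\label{sec:lr}

The proof of Theorem~\ref{thm:lr} combines Markov's inequality for likelihood
ratios with a discretization of the model, in the spirit of \citet{barron}.
Corollary~\ref{cor:upper} confines the relevant precision matrices to a bounded
set even when $S$ is singular. To discretize this set without reference to
condition numbers, we use a consequence of a theorem of \citet{warren}. If
$s\ge d$, then $s$ real polynomials of degree at most $g$ in $d$ variables take
at most $(8egs/d)^d$ sign patterns in $\{-,0,+\}^s$ \citep{gj}.

\begin{proof}[Proof of Theorem~\ref{thm:lr}]
We may assume $n\ge2$. By continuity, it suffices to consider
$\Sigma\in\PD(\G)$. For a given diagram, write $d=d(\G)$ and $u=6d/\delta$, so
that $u\ge6d\ge6p$. Put $\rho=\rho(\Sigma^*,\Sigma)$ and
\[
  Y=(\Sigma^*)^{-1/2}S(\Sigma^*)^{-1/2},\qquad
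  H=(\Sigma^*)^{1/2}K(\Sigma^*)^{1/2}-I.
\]
Define
\[
  F(H)=\frac n2\log\det(I+H/2)-\frac n4\trace(HY).
\]
This is the log-likelihood ratio of the Gaussian distribution with precision
matrix $\{K+(\Sigma^*)^{-1}\}/2$ to the true distribution. Hence
$\E\, e^{F(H)}=1$ for every fixed $H\succeq-I$. By~(\ref{eq:rho-det}),
\[
  F(H)=n\rho+\frac n4\{\ell(\Sigma\,|\,S)-\ell(\Sigma^*\,|\,S)\}.
\]
It is therefore enough to show that
\begin{equation}\label{eq:goal}
  F(H)\le\frac{n\rho}2+150\,d\log u.
\end{equation}

\emph{Step 1: Localization.} Let $m=\min\{p,\lfloor n/2\rfloor\}$ and
$\nu=n-m+1$, so that $\nu\ge n/2\ge m$. For $|A|=m$, let
$Y^A=(\Sigma^*_{A,A})^{-1/2}S_{A,A}(\Sigma^*_{A,A})^{-1/2}$. Each diagonal entry
of $(Y^A)^{-1}$ is distributed as $n/\chi^2_\nu$, and there are at most $p^m$
such entries in total. Apply the Chernoff bound
$\Pr(\chi^2_\nu\le\nu x)\le(ex)^{\nu/2}$ with $ex=\delta^2/(3p)^2$. Outside an
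event of probability $\delta/3$, we obtain
$\trace\{(Y^A)^{-1}\}\le2m/x\le49p^3/\delta^2$ for all $A$. Thus
$S_{A,A}\succeq u^{-3}\Sigma^*_{A,A}$, and Corollary~\ref{cor:upper}(a) gives
\begin{equation}\label{eq:coercive}
  \trace\{(I+H)Y\}\ge u^{-3}\trace(I+H)
\end{equation}
for all diagrams with $\mlt(\G)\le n/2$ and all $\Sigma\in\PD(\G)$. Next,
$n\,\E\|Y-I\|_F^2=p(p+1)$. Outside another event of probability $\delta/3$,
\begin{equation}\label{eq:Y}
  \sqrt n\,\|Y-I\|_F\le p\sqrt{6/\delta}\le u,
\end{equation}
and in particular $\trace Y\le u^2$.

Inequality~(\ref{eq:goal}) is trivial if $F(H)<0$. Suppose that $F(H)\ge0$, and
let $\xi=\trace(I+H)$. By~(\ref{eq:coercive}),
\[
  u^{-3}\xi-u^2\le\trace(HY)\le2\log\det(I+H/2)\le2p\log(1+\xi)\le u\sqrt\xi.
\]
It follows that $\xi\le4u^8$. The eigenvalues $\mu_i$ of $I+H$ are at most $\xi$,
so~(\ref{eq:rho-lower}) yields
\begin{equation}\label{eq:local}
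  \sqrt n\,\|H\|_F\le2(1+\xi)\sqrt{n\rho}\le u^{10}\sqrt{n\rho}.
\end{equation}

\emph{Step 2: Discretization.} Let
$Q=(I-\Lambda)\operatorname{adj}(\Omega)(I-\Lambda)^T$, so that $Q/\det\Omega$ is
the precision matrix of $X$. Conditioning on $X_Z$ and marginalizing over $X_L$
gives
\[
  K_{ab}=\frac{\det Q_{(a,L),(b,L)}}{\det Q_{L,L}\,\det\Omega},\qquad a,b\in O.
\]
The entries of $H$ are thus rational functions of the $d$ parameters with a
common positive denominator. Their numerators and this denominator have degree
at most $(|L|+1)(|V|+1)\le2d^2\le u^2/18$.

For an integer $j\ge1$, let $\mathcal H_j(\G)$ be the set of matrices $H$ that
arise from $\PD(\G)$ and satisfy $\sqrt n\,\|H\|_F\le u^j$. Put
$h=u^{-j-1}/\sqrt n$. Partition $\mathcal H_j(\G)$ into cells according to the
signs of $H_{ab}-ih$, for $a,b\in O$ and integers $|i|\le u^{2j+1}$. These are the
signs of at most $3p^2u^{2j+1}\le u^{2j+3}/12$ polynomials. By Warren's bound,
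after repeating polynomials if there are fewer than $d$, the number of cells is
at most $u^{(2j+5)d}\le u^{7jd}$. Each cell has Frobenius diameter at most
$ph\le u^{-j}/\sqrt n$. Fix a representative of each cell, independently of the
data.

Up to renaming unobserved nodes, at most $d^2(2d^2+1)^d\le u^{4d}$ diagrams have
$d$ parameters. By Markov's inequality, the probability that some
representative, for some $\G$ and $j$, has $F(H)>12jd\log u$ is at most
\[
  \sum_{d\ge1}\sum_{j\ge1}u^{4d+7jd-12jd}
  \le\sum_{d\ge1}\sum_{j\ge1}(\delta/6)^{j+d-1}\le\frac\delta3.
\]
We exclude this event as well.

\emph{Step 3: Conclusion.} The gradient of $F$ is
$\frac n4\{(I+H/2)^{-1}-Y\}$. On the convex set where $H\succeq-I$ and
$\sqrt n\,\|H\|_F\le u^j$, its Frobenius norm is at most
$\frac n4(\|H\|_F+\|Y-I\|_F)\le\sqrt n\,u^j$, by~(\ref{eq:Y}). Hence $F$ varies by
at most one on each cell, and $F\le1+12jd\log u$ on $\mathcal H_j(\G)$.

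Given $H$ with $F(H)\ge0$, take the smallest $j\ge1$ with
$H\in\mathcal H_j(\G)$. By~(\ref{eq:local}),
$j\log u\le11\log u+\frac12\log^+(n\rho)$. Since
$\log^+y\le y/(12d)+\log(12d)$ and $12d\le u^2$, we conclude that
\[
  F(H)\le1+132\,d\log u+6d\log^+(n\rho)\le145\,d\log u+\frac{n\rho}2.
\]
This proves~(\ref{eq:goal}).
\end{proof}

\begin{corollary}\label{cor:selection}
Let $\mathcal F$ be a finite family of diagrams with observed nodes $O$ and
thresholds at most $n/2$. Suppose that $\Sigma^*\in\cPD(\G^*)$ for some
$\G^*\in\mathcal F$. Let $\hat\G$ maximize $n\hat\ell(\G\,|\,S)-2\pen(\G)$ over
$\mathcal F$, and let $\hat\Sigma$ maximize the likelihood over $\cPD(\hat\G)$.
With probability at least $1-\delta$,
\[
  \rho(\Sigma^*,\hat\Sigma)\le\frac{\pen(\G^*)}{n}\qquad\text{and}\qquad
  d(\hat\G)\le2d(\G^*).
\]
\end{corollary}
\begin{proof}
The choice of $\hat\G$ gives
$n\{\ell(\hat\Sigma\,|\,S)-\ell(\Sigma^*\,|\,S)\}\ge2\pen(\hat\G)-2\pen(\G^*)$.
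Substituting this in~(\ref{eq:lr}), we obtain
\[
  2n\rho(\Sigma^*,\hat\Sigma)+\pen(\hat\G)\le2\pen(\G^*).
\]
Both claims follow, the second because $\pen(\G)/d(\G)$ increases with $d(\G)$.
\end{proof}

\begin{example}
Let $\mathcal F$ consist of all fully observed digraphs, cyclic or not, with
in-degrees at most $n/2-1$. Suppose that the true digraph lies in $\mathcal F$
and has $O(p)$ edges. For $n\ge8$, this includes the cyclic graphs simulated by
\citet{dfkp}. With probability at least $1-1/p$, penalized likelihood selects a
digraph with $O(p)$ edges and achieves
$\rho(\Sigma^*,\hat\Sigma)/p=O(\log p/n)$. The constants do not depend on the
edge coefficients or the error variances, even if $I-\Lambda$ is nearly
singular.
\end{example}

\section{Discussion}

Three quantities attached to a path diagram coincide: its maximum likelihood
threshold, the largest number of observed variables in a circuit, and the
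largest factor width of its precision matrices. Below this number of
observations the likelihood is unbounded. Above it by a logarithmic factor,
maximum likelihood has small excess loss per variable. The examples show that
many latent variables are compatible with a small threshold, while a diagram
of bounded degree can have a threshold of order $p$.

Our estimators are global maximizers over the closure of the model, and we do
not address their computation. The guarantees concern the distribution of the
observed variables. Recovering parameters or edges requires further
assumptions, and Theorem~\ref{thm:lr} does not justify a chi-square calibration
of likelihood ratio tests. The diagram in Theorem~\ref{thm:kl}(b) uses
selection nodes, and we do not know the worst-case rate without them. Finally,
equality constraints on parameters define submodels, to which the upper bound
on the threshold and Theorem~\ref{thm:lr} still apply. Their exact thresholds
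may be smaller and are not determined here.

\small
\begin{thebibliography}{99}

\bibitem[Barron and Cover(1991)]{barron}
Barron, A.~R. and Cover, T.~M. (1991). Minimum complexity density estimation.
\emph{IEEE Trans. Inform. Theory} \textbf{37}, 1034--1054.

\bibitem[Bernstein(2026)]{bernstein}
Bernstein, D.~I. (2026). Rigidity theory in statistical inference.
arXiv:2601.10864.

\bibitem[Bollen(1989)]{bollen}
Bollen, K.~A. (1989). \emph{Structural Equations with Latent Variables}.
Wiley, New York.

\bibitem[Boman et~al.(2005)]{boman}
Boman, E.~G., Chen, D., Parekh, O. and Toledo, S. (2005). On factor width and
symmetric $H$-matrices. \emph{Linear Algebra Appl.} \textbf{405}, 239--248.

\bibitem[Buhl(1993)]{buhl}
Buhl, S.~L. (1993). On the existence of maximum likelihood estimators for
graphical Gaussian models. \emph{Scand. J. Statist.} \textbf{20}, 263--270.

\bibitem[Dai et~al.(2026)]{dai}
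Dai, H., Albrecht, I., Spirtes, P. and Zhang, K. (2026). Distributional
equivalence in linear non-Gaussian latent-variable cyclic causal models:
Characterization and learning. arXiv:2603.04780.

\bibitem[Davidson and Szarek(2001)]{ds}
Davidson, K.~R. and Szarek, S.~J. (2001). Local operator theory, random
matrices and Banach spaces. In \emph{Handbook of the Geometry of Banach
Spaces, Vol.~I}, 317--366. North-Holland, Amsterdam.

\bibitem[Drton et~al.(2019)]{dfkp}
Drton, M., Fox, C., K\"aufl, A. and Pouliot, G. (2019). The maximum likelihood
threshold of a path diagram. \emph{Ann. Statist.} \textbf{47}, 1536--1553.
arXiv:1805.05485.

\bibitem[Drton and Yu(2010)]{drtonyu}
Drton, M. and Yu, J. (2010). On a parametrization of positive semidefinite
matrices with zeros. \emph{SIAM J. Matrix Anal. Appl.} \textbf{31},
2665--2680.

\bibitem[Goldberg and Jerrum(1995)]{gj}
Goldberg, P.~W. and Jerrum, M.~R. (1995). Bounding the Vapnik--Chervonenkis
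dimension of concept classes parameterized by real numbers. \emph{Machine
Learning} \textbf{18}, 131--148.

\bibitem[Gross and Sullivant(2018)]{gs}
Gross, E. and Sullivant, S. (2018). The maximum likelihood threshold of a
graph. \emph{Bernoulli} \textbf{24}, 386--407.

\bibitem[Khorasani et~al.(2026)]{khorasani}
Khorasani, S., Najar, A., Salehkaleybar, S. and Kiyavash, N. (2026).
Differentiable structure learning for cyclic linear Gaussian models with
latent confounders. arXiv:2609.38618.

\bibitem[Krysander et~al.(2008)]{krysander}
Krysander, M., \AA slund, J. and Nyberg, M. (2008). An efficient algorithm for
finding minimal overconstrained subsystems for model-based diagnosis.
\emph{IEEE Trans. Syst. Man Cybern. A} \textbf{38}, 197--206.

\bibitem[Lauritzen et~al.(2019)]{luz}
Lauritzen, S., Uhler, C. and Zwiernik, P. (2019). Maximum likelihood
estimation in Gaussian models under total positivity. \emph{Ann. Statist.}
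\textbf{47}, 1835--1863.

\bibitem[Lov\'asz(1970)]{lovasz}
Lov\'asz, L. (1970). A generalization of K\H{o}nig's theorem. \emph{Acta Math.
Acad. Sci. Hungar.} \textbf{21}, 443--446.

\bibitem[Maurer(1976)]{maurer}
Maurer, S.~B. (1976). Matrix generalizations of some theorems on trees, cycles
and cocycles in graphs. \emph{SIAM J. Appl. Math.} \textbf{30}, 143--148.

\bibitem[Richardson and Spirtes(2002)]{rs}
Richardson, T. and Spirtes, P. (2002). Ancestral graph Markov models.
\emph{Ann. Statist.} \textbf{30}, 962--1030.

\bibitem[Robertson and Symons(2007)]{robertson}
Robertson, D. and Symons, J. (2007). Maximum likelihood factor analysis with
rank-deficient sample covariance matrices. \emph{J. Multivariate Anal.}
\textbf{98}, 813--828.

\bibitem[Rockafellar(1969)]{rockafellar}
Rockafellar, R.~T. (1969). The elementary vectors of a subspace of $R^N$. In
\emph{Combinatorial Mathematics and Its Applications}, 104--127. Univ. North
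Carolina Press, Chapel Hill.

\bibitem[Slawski and Hein(2015)]{slawski}
Slawski, M. and Hein, M. (2015). Estimation of positive definite $M$-matrices
and structure learning for attractive Gaussian Markov random fields.
\emph{Linear Algebra Appl.} \textbf{473}, 145--179.

\bibitem[Soloff et~al.(2020)]{soloff}
Soloff, J.~A., Guntuboyina, A. and Jordan, M.~I. (2020). Covariance estimation
with nonnegative partial correlations. arXiv:2007.15252.

\bibitem[Sullivant et~al.(2010)]{std}
Sullivant, S., Talaska, K. and Draisma, J. (2010). Trek separation for
Gaussian graphical models. \emph{Ann. Statist.} \textbf{38}, 1665--1685.

\bibitem[Uhler(2012)]{uhler}
Uhler, C. (2012). Geometry of maximum likelihood estimation in Gaussian
graphical models. \emph{Ann. Statist.} \textbf{40}, 238--261.

\bibitem[van de Geer and B\"uhlmann(2013)]{vdgb}
van de Geer, S. and B\"uhlmann, P. (2013). $\ell_0$-penalized maximum
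likelihood for sparse directed acyclic graphs. \emph{Ann. Statist.}
\textbf{41}, 536--567.

\bibitem[Warren(1968)]{warren}
Warren, H.~E. (1968). Lower bounds for approximation by nonlinear manifolds.
\emph{Trans. Amer. Math. Soc.} \textbf{133}, 167--178.

\end{thebibliography}

\end{document}
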